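\documentclass[aps,prd,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Can Matter Hold the Hair? Positive-Energy Sources for Static and Rotating Type-I Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parameter $B$ of the static type-I vacuum black hole has been interpreted as a boundary source that does work on the hole. We determine when such a source can consist of positive-energy matter, for any stationary axisymmetric vacuum black hole with a nondegenerate spherical horizon. The criterion is the sign of the lowest eigenvalue $\lambda$ of the horizon stability operator. If $\lambda>0$, a neighborhood of the horizon extends to a smooth stationary spacetime that obeys the weak and strong energy conditions and is exactly Schwarzschild outside a compact layer. If $\lambda<0$, no asymptotically flat completion obeys even the null energy condition. We apply this to the rotating Ricci-flat family of Ma and L\"u, whose horizon data and work one-form we obtain in closed form. Rotation destroys the integrating factor of the static problem. Every static member has a positive-energy source, which for $Bm<1/\sqrt3$ can also obey the dominant energy condition. The rotating members have a source at every subextremal spin if $Br_h\le\sqrt3$. This bound is sharp: at each larger value the nearly extremal holes have none. Where the source exists, the Lee--Wald flux is the curl of the energy supplied to its matter.
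\end{abstract}

\maketitle

\section{Introduction}

A vacuum black hole that is not asymptotically flat is usually read as the inner part of a larger spacetime, in which distant matter supplies the distortion. Geroch and Hartle developed this picture for static holes and found a work term in the first law \cite{GerochHartle}, later extended to a class of rotating holes \cite{Shoom}. Whether reasonable matter can produce a given distortion is a separate question. It was raised explicitly in Ref.~\cite{Pilkington}, where strongly distorted static horizons were shown to be unstable as marginally trapped surfaces.

Astorino's two-parameter static vacuum black hole \cite{Astorino} makes the question concrete. Herdeiro and Novo found an annular source in its massless background \cite{HerdeiroNovo}. Li then showed that its fixed-time surface charge has a nonzero curl, equal up to sign to the Brown--York response of the surface $r=\infty$ \cite{Li}. He obtained the integrable energy $H=m(1+y^2)^{-3/2}$, with $y=Bm$, and the first law $\dd M=T\dd S+\Psi_y\dd y$. He concluded that $y$ is sourced at the boundary. The source exhibited there, by reflection across $r=\infty$, is exotic. The Israel tensor of Ref.~\cite{Li} gives
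\begin{equation}
 S^x{}_x-S^t{}_t=
 -\frac{y^2q^2}{2\pi H\sqrt{1-y^2}\,(1+y^2)^{3/2}(q+yx^2)},
\end{equation}
with $q^2=1-(1-y^2)x^2$, so the null energy condition fails on the whole surface.

Rotation was left open in Refs.~\cite{Li,HerdeiroNovo}. Ma and L\"u have constructed rotating Ricci-flat extensions and found frames in which the Kerr first law holds \cite{MaLu1,MaLu2}. Integrable masses are also known for the related Kerr--Bertotti--Robinson holes \cite{HuCaiWang,Kubiznak,HuCaiJiangWang}. These results do not identify any matter behind $B$.

We take three steps. First, we extend the charge curl, the boundary response and the work term to the rotating family of Ref.~\cite{MaLu1}. Second, we prove a criterion for the existence of a positive-energy source that applies to arbitrary stationary axisymmetric distortions. Third, we evaluate the criterion on the rotating family.

The outcome is that the source interpretation can be realized with positive energy throughout the static family, but only in part of the rotating one. It holds for every spin precisely when $Br_h\le\sqrt3$, where $r_h$ is the coordinate radius of the horizon. Our construction uses the spatial collar of Mantoulidis and Schoen \cite{MS}. Their result concerns time-symmetric initial data. Here we need a stationary spacetime, with all its stresses controlled, that contains a given rotating vacuum region.

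Units have $G=1$ and the signature is $(-+++)$. NEC, WEC, SEC and DEC denote the null, weak, strong and dominant energy conditions.

\section{Rotating type-I solution and horizon data}

\subsection{Local black holes}

We consider metrics
\begin{equation}
 \dd s^2=-N^2\dd t^2+q_{AB}\dd x^A\dd x^B+|\eta|^2(\dd\phi-\omega\,\dd t)^2,
\label{eq:general}
\end{equation}
with Killing fields $\partial_t$ and $\eta=\partial_\phi$, a regular axis, and $\phi$ of period $2\pi$. The slices of constant $t$ have metric $\gamma$, connection $D$ and extrinsic curvature $K_{ij}=-\eta_{(i}D_{j)}\omega/N$. The trace of $K$ over any axisymmetric surface vanishes. The mean curvature $\theta$ of such a surface is therefore also its outward null expansion.

A \emph{local black hole} is a smooth vacuum metric \eqref{eq:general} defined near a bifurcate Killing horizon with spherical sections. At distance $\ell$ from the horizon, $N=\kappa\ell+O(\ell^3)$ and $\omega=\Omega+O(\ell^2)$. The horizon is totally geodesic in the slice, and its metric can be written
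\begin{equation}
 h=R^2\left(\frac{\dd x^2}{G}+G\,\dd\phi^2\right),\qquad -1\le x\le1,
\label{eq:h}
\end{equation}
with $G(\pm1)=0$ and $G'(\pm1)=\mp2$. Its Gaussian curvature is $\cK=-G''/2R^2$. Let $\varpi(x)=K(\eta,\partial_\ell)$ on the horizon. Then
\begin{equation}
 S=\pi R^2,\qquad T=\frac{\kappa}{2\pi},\qquad
 J=\frac{R^2}{4}\int_{-1}^1\varpi\,\dd x .
\end{equation}

\subsection{Metric and physical domain}

The family of Ref.~\cite{MaLu1} has parameters $(\mu,a,B)$. Put $I=\sqrt{1-a^2B^2}$, $\nu=2\mu I^2/(1+I^2)$, and
\begin{align}
 \Delta&=(1-B^2\nu^2/I^2)r^2-2\nu r+a^2,\nonumber\\
 P&=1+B^2(\nu^2/I^2-a^2)x^2,\quad X=(1-x^2)P,\nonumber\\
 Q&=(1+B^2r^2)\Delta,\quad w=\sqrt{1+B^2r^2-B^2x^2\Delta},\nonumber\\
 U_r&=1+w-r\partial_rw,\quad U_x=1+w-x\partial_xw,\nonumber\\
 \mathbb L&=(r^2U_r^2+a^2x^2U_x^2)/4w^2,\nonumber\\
 \mathbb M&=-\tfrac12(r^2XU_x+x^2QU_r),\quad \cD=r^4X-a^2x^4Q .
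\end{align}
In the form given in Ref.~\cite{MaLu2}, the metric is
\begin{align}
 \dd s^2={}&\frac{\cD}{w^4\mathbb L}\left(\dd\psi+\frac{a\mathbb M}{\cD}\dd\tilde t\right)^2
 -\frac{XQ\mathbb L}{\cD}\dd\tilde t^{\,2}\nonumber\\
 &+\mathbb L\left(\frac{\dd r^2}{Q}+\frac{\dd x^2}{X}\right).
\label{eq:ML}
\end{align}
The axis is regular in the coordinates $(t,\phi)$ defined by
\begin{equation}
 \psi=\frac{\phi}{P_0},\qquad \tilde t=t-\frac{2a\psi}{1+I},\qquad P_0=\frac{2P|_{x=1}}{1+I}.
\label{eq:frame}
\end{equation}
At $a=0$ this is Astorino's metric with $m=\mu$, in the time coordinate used by Li.

Let $r_h$ be the outer root of $\Delta$ and $\beta=\sqrt{1+B^2r_h^2}$. The subextremal holes with $B>0$ and $a\ge0$ have $1/\beta<I\le1$. We introduce two shape parameters,
\begin{equation}
 c=\frac{I\beta-1}{\beta-1},\qquad e=\frac{I\beta-1}{\beta+1},\qquad 0<e<c\le1,
\end{equation}
and abbreviate
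\begin{equation}
 s=c+e,\qquad d=c-e,\qquad k=\sqrt{(1-c)(1+e)} .
\end{equation}
Then $\beta=s/d$. The static family is the edge $c=1$, $e=y^2$. Kerr is the edge $e\to0$, with $k=a/r_h$. Extremality at fixed $\beta$ is the limit $d\to0$.

\subsection{Horizon geometry}

Define
\begin{align}
 E&=(1+ex^2)^2+k^2x^2,& Y&=x(2-dx^2),\nonumber\\
 E_1&=E(1)=(1+e)(2-d),& \cN&=\frac{E_1}{1+ce}.
\end{align}
Appendix~\ref{app:horizon} shows that $X=(1-x^2)(1+ce\,x^2)$ and
\begin{equation}
 G=\cN\frac XE,\qquad
 \varpi=\frac{\cN k}{2}\left[\left(\frac YE\right)'+\frac{s}{E_1}\right].
\label{eq:data}
\end{equation}
The thermodynamic quantities are
\begin{align}
 R^2&=\frac{4c^3eE_1}{B^2s^4(1+ce)},&
 j&\equiv\frac{2J}{R^2}=\frac{k(1+e)}{1+ce},\nonumber\\
 \kappa R&=\frac{s(1+e)}{2\sqrt{E_1(1+ce)}},&
 \frac\Omega\kappa&=\frac{2kd(1+ce)}{(1+e)s^2}.
\label{eq:thermo}
\end{align}
The values of $S$ and $J$ agree with Ref.~\cite{MaLu1}. On the static edge $R=2H$ and
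\begin{equation}
 G=\frac{(1+y^2)(1-x^2)}{1+y^2x^2},\quad
 \cK=\frac{(1+y^2)^2(1-3y^2x^2)}{R^2(1+y^2x^2)^3}.
\label{eq:static}
\end{equation}
The static horizon is thus isometric to a Kerr horizon with $a/r_h=y$.

\section{Covariant phase-space charges and integrability}

\subsection{Charge curls and boundary response}

The Iyer--Wald form $\bm k_\xi=\delta\bm Q_\xi-\bm Q_{\delta\xi}-i_\xi\bm\Theta$ is closed for Killing $\xi$ and vacuum variations. Evaluating it on the horizon gives \cite{IyerWald}
\begin{equation}
 \alpha\equiv\oint\bm k_{\partial_t}=T\dd S+\Omega\,\dd J,\qquad
 \oint\bm k_{-\eta}=\dd J .
\end{equation}
The angular-momentum curl vanishes, and the energy curl is
\begin{equation}
 \dd\alpha=\dd T\wedge\dd S+\dd\Omega\wedge\dd J .
\label{eq:curl}
\end{equation}

Let $\bar h_{ab}$ and $\bar K_{ab}$ be the fundamental forms of a surface of constant $r$, and let $\Pi^{ab}=\sqrt{-\bar h}(\bar K^{ab}-\bar K\bar h^{ab})/16\pi$. The symplectic potential pulls back to
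\begin{equation}
 \Theta_{tx\phi}=\Pi^{ab}\delta\bar h_{ab}+\frac1{8\pi}\delta\bigl(\sqrt{-\bar h}\,\bar K\bigr)
\end{equation}
plus the divergence of a term linear in $\delta g_{ra}$ \cite{BrownYork}. That term vanishes for the whole family \eqref{eq:ML}. The Lee--Wald current through the surface is therefore $\delta\Pi^{ab}\wedge\delta\bar h_{ab}$ pointwise, now including the $t\phi$ components. Since $\delta\bm k_{\partial_t}=-i_{\partial_t}\delta\bm\Theta$,
\begin{equation}
 \int\delta\Pi^{ab}\wedge\delta\bar h_{ab}\,\dd x\,\dd\phi
 =-\dd T\wedge\dd S-\dd\Omega\wedge\dd J
\label{eq:flux}
\end{equation}
at every radius, and hence in the limit $r\to\infty$. With Eq.~\eqref{eq:thermo}, this is the rotating version of Li's identity.

\subsection{Loss of the integrating factor}

An integrating factor requires the vanishing of
\begin{equation}
 \alpha\wedge\dd\alpha=-T^2\,\dd(\Omega/T)\wedge\dd S\wedge\dd J .
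\end{equation}
Near the static edge, Eq.~\eqref{eq:thermo} gives
\begin{equation}
 \frac\Omega\kappa=\frac{2(1-e)}{(1+e)^2}\,j+O(j^3).
\end{equation}
The derivative with respect to $e$ at fixed $R$ and $j$ is $2j(e-3)/(1+e)^3+O(j^3)$, which is nonzero for small $j>0$. By analyticity, $\alpha\wedge\dd\alpha\neq0$ on an open dense set. No rescaling of $\partial_t$ is integrable on any open part of the rotating family. The frame must also be rotated, as is done in Refs.~\cite{ABL,MaLu1}.

\section{Horizon stability and positive-energy sources}

\subsection{The source criterion}

Displace the horizon outward by the distance $\varepsilon f(x)$. The mean curvature of the displaced surface $\Sigma_\varepsilon$ is
\begin{equation}
 \theta=\varepsilon Lf+O(\varepsilon^2),\qquad
 L=-\Delta_h+\cK-\frac{\varpi^2}{R^2G}.
\label{eq:L}
\end{equation}
This follows from the Jacobi operator $-\Delta_h-\mathrm{Ric}_\gamma(n,n)$, the Gauss equation, and the constraint $R_\gamma=|K|^2=2\varpi^2/R^2G$ on the horizon. The operator $L$ is the stability operator of the horizon \cite{AMS}. Its lowest eigenvalue $\lambda$ has a positive axisymmetric eigenfunction. The sign of $\lambda$ depends neither on the normalization of $t$ nor on the rotation of the frame.

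A \emph{completion} is a smooth metric \eqref{eq:general} that coincides with the local black hole near the horizon. We require $N>0$ off the horizon, and complete slices with the horizon as boundary and one asymptotically flat end. Its stress tensor is defined by Einstein's equations.

\medskip\noindent\textbf{Source criterion.}
\emph{(a) If $\lambda<0$, no completion obeys the NEC.}

\emph{(b) If $\lambda>0$, fix any $M_\infty>R/2$. For every sufficiently small $\zeta>0$ there is a completion that obeys the WEC and SEC, is Schwarzschild of mass $M_\infty$ outside a compact set, and has proper time $t/\zeta$ at infinity.}

\emph{(c) Given a compact smooth family with $\lambda>0$ and a smooth function $M_\infty>R/2$ on it, the completions in (b) can be chosen to depend smoothly on the parameters, with one common $\zeta$.}

\subsection{Unstable horizons}

Part (a) is the standard argument against visible trapped surfaces \cite{HawkingEllis,CGS}. Take $f$ to be the lowest eigenfunction. Then $\theta<0$ on $\Sigma_\varepsilon$ for small $\varepsilon$. Choose a large axisymmetric sphere $\Sigma_\infty$ with $\theta>0$.

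The region between these surfaces is compact and has $N>0$. Among the causal curves in it that leave $\Sigma_\varepsilon$ at $t=0$, one therefore reaches $\Sigma_\infty$ earliest. It never returns to $\Sigma_\varepsilon$, since by stationarity it could otherwise be restarted there to arrive sooner. It is thus a null geodesic, normal to both surfaces, with no focal point before its end.

Under the NEC, the Raychaudhuri equation keeps the expansion of the wavefront from $\Sigma_\varepsilon$ negative along this geodesic. Now trace the outward null normals of $\Sigma_\infty$ slightly backward from the arrival time. This gives a sphere of positive expansion. The wavefront touches that sphere from inside, because otherwise an earlier arrival would be possible. Its expansion at the point of contact is then at least as large, and so is positive. This contradiction proves (a).

\subsection{Stable horizons}
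\label{sec:construction}

Let $\lambda>0$. We join three pieces along two thin shells, and then smooth the shells.

The inner piece is the given vacuum out to $\Sigma_\varepsilon$, with $f=L^{-1}1>0$. By Eq.~\eqref{eq:L}, $\theta>0$ on $\Sigma_\varepsilon$. Write its metric in the form \eqref{eq:h}, with data $R_\varepsilon$ and $G_\varepsilon$, and let $N_\varepsilon$ and $\omega_\varepsilon$ be the values of $N$ and $\omega$ on it.

For $0\le\tau\le1$, let $h_\tau$ be the metric \eqref{eq:h} with radius $R_\varepsilon$ and
\begin{equation}
 G_\tau=(1-\tau)G_\varepsilon+\tau(1-x^2).
\label{eq:path}
\end{equation}
These metrics share one area form, and $h_1$ is round. The operator $-\Delta+\cK\ge L$ is positive on the horizon, and so also on $\Sigma_\varepsilon$ for small $\varepsilon$. On axisymmetric functions its quadratic form is proportional to $\int(Gf'^2-G''f^2/2)\dd x$, which is linear in $G$. It is therefore positive along the whole path. Hence
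\begin{equation}
 (-\Delta_\tau+\cK_\tau)u_\tau=1
\end{equation}
has a smooth positive solution.

The middle piece is the collar
\begin{align}
 \gamma&=\Lambda^2u_\tau^2\dd\tau^2+(1+b\tau)h_\tau,\nonumber\\
 N&=N_\varepsilon^{1-\tau}\exp(\Gamma\tau),\qquad \omega=\vartheta(\tau)\,\omega_\varepsilon .
\label{eq:collar}
\end{align}
Here $b>0$, and the cutoff $\vartheta$ equals $1$ near $\tau=0$ and $0$ near $\tau=1$. The spatial metric is of the type used in Ref.~\cite{MS}. It has positive scalar curvature for large $\Lambda$, and its leaves have $\theta>0$. The rapidly growing lapse produces large positive pressures without reducing the energy density to zero. These pressures dominate the momentum density needed to cancel $J$.

The outer piece is Schwarzschild of mass $M_\infty$, with lapse $\zeta^{-1}\sqrt{1-2M_\infty/r}$, on $r\ge R_1$. Its induced metric matches the collar at $\tau=1$ if
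\begin{equation}
 R_1=\frac{2M_\infty}{1-F_1}=R_\varepsilon\sqrt{1+b},\qquad F_1=\zeta^2\exp(2\Gamma).
\label{eq:match}
\end{equation}
This fixes $b$. As $\zeta\to0$, $b$ decreases to $b_0=4M_\infty^2/R_\varepsilon^2-1$, which is positive for small $\varepsilon$.

Choose, in this order, $\varepsilon$ small, $\Lambda$ large, $\Gamma$ large and $\zeta$ small. Appendix~\ref{app:collar} shows that the collar and both shells then obey the WEC and SEC strictly. Appendix~\ref{app:smooth} replaces the shells by smooth layers that obey the same conditions. This proves (b). Every ingredient depends smoothly on the vacuum metric and on $M_\infty$, and the bounds are uniform on compact families. This proves (c).

The range of masses cannot be lowered. The WEC gives $R_\gamma\ge0$. The argument for (a) needs only $\theta\le0$, so the horizon is a component of the outermost minimal surface. The Riemannian Penrose inequality \cite{Bray} then gives $M_\infty\ge R/2$. For the static family, Li's energy $H=R/2$ is thus the infimum of the masses of all WEC completions.

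\subsection{The spin threshold}

For the data \eqref{eq:data}, the function $\sqrt E$ is an effective comparison function. Appendix~\ref{app:horizon} proves the identity
\begin{equation}
 R^2L\sqrt E=\frac{\cN\,\cV}{\sqrt E},
\label{eq:key}
\end{equation}
where
\begin{align}
 \cV={}&d+2ce\,x^2-\frac{k^2s}{E_1}(1-ex^2)\nonumber\\
 &-\frac{k^2s^2}{4E_1^2}\,\frac{(1-x^2)(1-e^2x^2)^2}{1+ce\,x^2}.
\label{eq:V}
\end{align}
Every term is nondecreasing in $x^2$. A positive function with $Lf>0$ implies $\lambda>0$. The Rayleigh quotient of $\sqrt E$ has the sign of $\int\cV\dd x$, and the last term of $\cV$ is nonpositive. Therefore
\begin{align}
 \lambda>0&\quad\text{if}\quad d>\frac{k^2s}{E_1}+\frac{k^2s^2}{4E_1^2},
\label{eq:yes}\\
 \lambda<0&\quad\text{if}\quad d+\frac{2ce}{3}<\frac{k^2s}{E_1}\left(1-\frac e3\right).
\label{eq:no}
\end{align}

\medskip\noindent\textbf{Spin threshold.}
\emph{Every static hole with $0<y<1$ has a completion obeying the WEC and SEC. So does every subextremal rotating hole with $Br_h\le\sqrt3$. For each $Br_h>\sqrt3$, all holes sufficiently close to extremality have no completion obeying the NEC.}

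\medskip
The static case has $k=0$, so Eq.~\eqref{eq:yes} holds. Next, $Br_h\le\sqrt3$ means $s\le2d$. Using $k^2/E_1=(1-c)/(2-d)<1$ and $E_1\ge2-d$, we find
\begin{equation}
 \cV(0)\ge d-\frac{2d(1-c)}{2-d}-\frac{d^2}{2-d}=\frac{2ed}{2-d}>0 .
\end{equation}
Finally, fix $\beta>2$ and let $d\to0$. Then $k\to1$ and $E_1\to2$. The two sides of Eq.~\eqref{eq:no} are $d+O(d^2)$ and $\beta d/2+O(d^2)$, so the inequality holds for small $d$.

There is an independent check of the threshold. In the same limit,
\begin{equation}
 \left(\frac{8\pi J}{A_h}\right)^2=j^2=1+(\beta-2)d+O(d^2),
\end{equation}
where $A_h=4\pi R^2$. For $\beta>2$ these regular vacuum horizons have positive temperature and yet violate $A_h\ge8\pi J$, an inequality that holds for stable horizons \cite{DainReiris}.

\subsection{Dominant energy}

The pressures in the collar \eqref{eq:collar} exceed its energy density. A different construction avoids this when the horizon is positively curved.

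\medskip\noindent\textbf{Dominant-energy sources.}
\emph{A static local black hole with $\cK>0$ has a completion that obeys the DEC and SEC and is Schwarzschild outside a compact set. The same holds for all sufficiently close stationary local black holes.}

\medskip
By Eq.~\eqref{eq:static}, this covers every static member with $y<1/\sqrt3$, and each of them at sufficiently small spin. Before smoothing, the source consists of three nearly pressureless shells. The first two are joined by matter close to a radial string cloud \cite{Letelier}, and the last two by a radial electric field. Appendix~\ref{app:dec} gives the proof.

\section{External work and black-hole mechanics}

The Komar mass of the hole is $M=2TS+2\Omega J$. Put $\hat\kappa=\kappa R$ and $\hat\Omega=\Omega R$, which by Eq.~\eqref{eq:thermo} depend only on $(c,e)$. Then $M=R(\hat\kappa+j\hat\Omega)$ and $\alpha=(M/R)\dd R+R\hat\Omega\,\dd j/2$. The first law of the rotating family is
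\begin{align}
 \dd M&=T\dd S+\Omega\,\dd J+\cW,\nonumber\\
 \cW&=R\left[\dd(\hat\kappa+j\hat\Omega)-\tfrac12\hat\Omega\,\dd j\right].
\label{eq:work}
\end{align}
The work form involves only $\dd c$ and $\dd e$. On the static edge it reduces to Li's term $\Psi_y\dd y=H\,\dd\sqrt{1+y^2}$.

Now take a compact stable part of the family and complete it as in part (c) of the criterion. The unit time translation at infinity is $\zeta\partial_t$. The fixed time of Ref.~\cite{Li} has thus become an asymptotic inertial time, up to one constant. The first law with matter \cite{BCH,Iyer} reads
\begin{align}
 \dd M_\infty&=\zeta(T\dd S+\Omega\,\dd J)+\cW_{\rm m},\\
 \cW_{\rm m}&=\zeta\int\left[\tfrac12\sqrt{-g}\,T^{\mu\nu}\delta g_{\mu\nu}
 -\delta\bigl(\sqrt{-g}\,T^t{}_t\bigr)\right]\dd^3x .\nonumber
\end{align}
The integral extends over the compact matter layer and measures the energy supplied to it. The Komar mass of that layer is $M_{\rm m}=M_\infty-\zeta M$. Equations~\eqref{eq:flux} and \eqref{eq:work} then give
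\begin{align}
 \dd M_{\rm m}&=\cW_{\rm m}-\zeta\cW,\nonumber\\
 \dd\cW_{\rm m}&=\zeta\int\delta\Pi^{ab}\wedge\delta\bar h_{ab}\,\dd x\,\dd\phi .
\end{align}
The work $\zeta\cW$ gained by the hole is lost by the matter. Around a closed cycle of parameters, the net energy supplied to the matter is $\zeta$ times the Lee--Wald flux integrated over the enclosed parameter region. The total mass is integrable.

\section{Physical interpretation and conclusions}

\subsection{What the work term establishes}

The charge curl, the boundary response and the work form exist throughout the rotating family, and nothing happens to them when $\lambda$ changes sign. They do not, by themselves, show that a physical source exists. That information is carried by the stability of the horizon.

For $\lambda>0$, the deformation is the field of positive-energy matter, and the work term is an exchange of energy with that matter. For $\lambda<0$, no matter obeying the NEC can hold the horizon in an asymptotically flat equilibrium of the form \eqref{eq:general}. The static solution belongs entirely to the first class. The rotating solution enters the second class near extremality as soon as $Br_h$ exceeds $\sqrt3$.

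\subsection{Scope and outlook}

Our completions retain a neighborhood of the horizon, which determines the analytic vacuum solution. They do not retain the whole region $r<\infty$. The matter is specified by its conserved stress tensor, and we make no claim about an equation of state or dynamical stability. The borderline $\lambda=0$ is not decided. For parameters satisfying neither Eq.~\eqref{eq:yes} nor Eq.~\eqref{eq:no}, the sign of $\lambda$ is given by a one-dimensional eigenvalue problem that we have not solved in closed form.

The criterion also applies to the other regular horizons of Ref.~\cite{MaLu2}, whose spectra remain to be computed. The exact range of parameters admitting a DEC source is open as well.

\appendix

\section{Horizon data and the stability identity}
\label{app:horizon}

\subsection{Horizon data}

Set $B=1$. Since $\Delta=1+r^2-(I+\nu r/I)^2$, the horizon has $\nu r_h=I(\beta-I)$. It follows that $r_h\Delta'(r_h)=2(I\beta-1)$ and $P=1+ce\,x^2$. The parameters are related by
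\begin{equation}
 I=\frac{d+2ce}{s},\qquad r_h=\frac{2\sqrt{ce}}{d},\qquad a=\frac{2k\sqrt{ce}}{s},
\end{equation}
and $P_0=s(1+ce)/[c(1+e)]$. On the horizon $w=\beta$, $U_x=1+\beta$ and $\beta U_r=(1+\beta)(1+ex^2)$. Hence
\begin{equation}
 \mathbb L=\frac{r_h^2(1+\beta)^2E}{4\beta^4},\qquad
 |\partial_\psi|^2=\frac{4e}{c}\frac XE ,
\end{equation}
and the area density in $(x,\psi)$ is $r_h^2/\beta^2$. By Eq.~(45) of Ref.~\cite{MaLu1}, the twist potential of $\partial_\psi$ is, up to sign,
\begin{equation}
 \frac{2arx(r^2+a^2x^2-\nu rx^2)}{w^3\mathbb L}.
\end{equation}
Its horizon value is $(4e/c)kY/E$.

The horizon generator is $\partial_{\tilde t}+\tilde\Omega\partial_\psi$, with $\tilde\Omega=a/[2(\beta-1)]$. Its surface gravity is $Q'/2r_h^2=s^2/(4\sqrt{ce})$. In the frame \eqref{eq:frame} it equals $\Xi\partial_t+\tilde\Omega P_0\partial_\phi$, where
\begin{equation}
 \Xi=1+\frac{2a\tilde\Omega}{1+I}=\frac{c(2-d)}{s}.
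\end{equation}
Dividing by $\Xi$ gives $\kappa$ and $\Omega$. On the horizon, $\eta$ is $(\Xi/P_0)\partial_\psi$ plus a constant multiple of the generator. Thus $R^2=\Xi r_h^2/(P_0\beta^2)$ and $G=\cN X/E$.

The horizon rotation one-form, evaluated on $\partial_\psi$, is half the $x$ derivative of the twist potential divided by the area density. Evaluated on the generator, it is the constant surface gravity. So $\varpi=(\cN k/2)(Y/E)'+\text{const}$, with the sign chosen to make $J\ge0$. The constant is fixed by $\varpi(\pm1)=0$, and Eq.~\eqref{eq:poly} below gives $(Y/E)'(1)=-s/E_1$. This proves Eq.~\eqref{eq:data}. Integrating $\varpi$ gives $j$.

\subsection{Proof of Eq.~\eqref{eq:key}}

Insert $f=\sqrt E$ and Eq.~\eqref{eq:data} into $R^2Lf=-(Gf')'-G''f/2-\varpi^2f/G$. The result is
\begin{align}
 \frac{\cV}{E}={}&-\frac12\left(\frac{X'}{E}\right)'-\frac{XE'^2}{4E^3}\nonumber\\
 &-\frac{k^2E}{4X}\left[\left(\frac YE\right)'+\frac s{E_1}\right]^2 .
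\label{eq:Vraw}
\end{align}
Using $k^2=1-d-ce$, we have
\begin{equation}
 \frac{X-\mathrm ikY}{E}=\frac{1-\mathrm ikx-cx^2}{1+\mathrm ikx+ex^2}.
\end{equation}
Differentiating and taking the squared modulus gives
\begin{equation}
 \left(\frac XE\right)'^{\,2}+k^2\left(\frac YE\right)'^{\,2}=\frac{Z}{E^2},
\end{equation}
where $Z=4s^2x^2+k^2(2+dx^2)^2$. Expansion in powers of $x$ verifies
\begin{align}
 X'^2-Z&=-4X(k^2+4ce\,x^2)-k^2s^2x^4,\nonumber\\
 Y'E-YE'&=2X(1-ex^2)-sx^2E,\nonumber\\
 E-E_1x^2&=(1-x^2)(1-e^2x^2).
\label{eq:poly}
\end{align}
The terms of Eq.~\eqref{eq:Vraw} that do not contain $s/E_1$ contribute to $\cV$ the amount
\begin{equation}
 -\frac{X''}{2}+\frac{X'^2-Z}{4X}=d+2ce\,x^2-\frac{k^2s^2x^4}{4X}.
\end{equation}
The other terms contribute
\begin{equation}
 -\frac{k^2}{4X}\left[\frac{2s(Y'E-YE')}{E_1}+\frac{s^2E^2}{E_1^2}\right].
\end{equation}
By the second line of Eq.~\eqref{eq:poly}, the sum is
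\begin{equation}
 d+2ce\,x^2-\frac{k^2s(1-ex^2)}{E_1}-\frac{k^2s^2(E-E_1x^2)^2}{4XE_1^2}.
\end{equation}
The third line turns this into Eq.~\eqref{eq:V}.

\section{Energy conditions in the collar}
\label{app:collar}

All estimates below are uniform for $b\in[b_0,b_0+1]$. Let $\hat t$ be the unit normal to the slices, and write causal vectors as $V=\hat t+v$ with $|v|\le1$. The WEC is $T(V,V)\ge0$. Together with $T^\mu{}_\mu\ge0$, it implies the SEC.

\subsection{Bulk stresses}

For a metric \eqref{eq:general}, the energy density, momentum density and stress are
\begin{align}
 16\pi\rho&=R_\gamma-|K|^2,\qquad 8\pi\mathcal J_i=\pm D^jK_{ij},\nonumber\\
 8\pi p_{ij}&=G^{\gamma}_{ij}+\frac{\gamma_{ij}D^2N-D_iD_jN}{N}+O(|K|^2).
\label{eq:stress}
\end{align}
Here $|K|^2=|\eta|^2|D\omega|^2/2N^2$. The Lie derivative of $K$ along the shift belongs to the $O(|K|^2)$ term, because $K$ is axisymmetric.

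In the collar,
\begin{equation}
 R_\gamma=\frac{2}{(1+b\tau)u_\tau}+O(\Lambda^{-2}),\quad
 \theta=\frac{b}{(1+b\tau)\Lambda u_\tau}.
\end{equation}
At $\tau=0$ we have $|K|^2=O(\varepsilon^2)$, since $D\omega_\varepsilon=O(\varepsilon^2)$ and $N_\varepsilon$ is of order $\varepsilon$. The function $u_0$ stays bounded as $\varepsilon\to0$. Fix $\varepsilon$ so that $|K|^2<1/u_0$ at $\tau=0$. Then fix $\Lambda$ so that $R_\gamma>1/[(1+b\tau)u_\tau]$ and so that $\theta$ at $\tau=0$ is smaller than its vacuum value.

For $\Gamma=0$, continuity gives $\rho>0$ on an interval $[0,\tau_1]$ on which $\vartheta=1$. Increasing $\Gamma$ multiplies $K$ by $\exp(-\Gamma\tau)$. It therefore increases $\rho$, and it sends $K$ to zero on $[\tau_1,1]$. Thus $\rho\ge\rho_0>0$ uniformly for large $\Gamma$.

The only term of $\mathcal J$ with a factor $\Gamma$ is proportional to $\Gamma\,D\tau\cdot D\omega/N$. It vanishes on $[0,\tau_1]$ and is exponentially small elsewhere. Hence $\mathcal J$ is bounded.

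Resolve $p$ along the normal $n$ to the leaves and along their tangent planes. Since $D_iD_jN/N=\Gamma^2D_i\tau D_j\tau+O(\Gamma)$, Eq.~\eqref{eq:stress} gives
\begin{align}
 8\pi p_{nn}&=\frac{\Gamma\theta}{\Lambda u_\tau}+O(1),\qquad p_{nA}=O(\Gamma),\nonumber\\
 8\pi p_{AB}&=\frac{\Gamma^2}{\Lambda^2u_\tau^2}\delta_{AB}+O(\Gamma).
\end{align}
In $p_{nn}$, the terms of order $\Gamma$ are $\Gamma(D^2\tau-n^in^jD_iD_j\tau)$, which is the displayed expression.

The mixed term is bounded by half the tangential term plus $O(1)v_n^2$. Since $\theta>0$, it follows that $p(v,v)\ge C\Gamma|v|^2$ for some $C>0$ and all large $\Gamma$. Therefore
\begin{equation}
 T(V,V)\ge\rho_0-\frac{|\mathcal J|^2}{C\Gamma}>0,
\end{equation}
and $T^\mu{}_\mu=p^i{}_i-\rho>0$. The WEC and SEC hold strictly.

\subsection{The two shells}

Let $A_{AB}$ be the second fundamental form of a leaf, and let brackets denote the outer value minus the inner value. The junction conditions \cite{Israel} give the surface density $\sigma$ and surface stress
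\begin{align}
 8\pi\sigma&=-[\theta],\nonumber\\
 8\pi S_{AB}&=\bigl([\partial_n\ln N]+[\theta]\bigr)\delta_{AB}-[A_{AB}].
\label{eq:israel}
\end{align}
The surface momentum has magnitude $|\eta|\,|[\partial_n\omega]|/16\pi N$.

At the inner shell, $\sigma>0$ by the choice of $\Lambda$. The only quantity that depends on $\Gamma$ is $[\partial_n\ln N]=\Gamma/\Lambda u_0+O(1)$. The preceding estimate applies again and gives the strict WEC and SEC. Now fix $\Gamma$.

At the outer shell there is no momentum. On the Schwarzschild side, $\theta=2\sqrt{F_1}/R_1$ and $\partial_n\ln N=M_\infty/(R_1^2\sqrt{F_1})$. As $\zeta\to0$, $\sigma$ tends to a positive limit and both pressures tend to $+\infty$. The strict conditions therefore hold for all small $\zeta$.

\section{Smoothing the shells}
\label{app:smooth}

Suppose that two metrics \eqref{eq:general} are joined along a shell, that both obey the WEC, SEC or DEC, and that the shell obeys the same condition strictly. We show that the shell can be replaced by an arbitrarily thin smooth layer obeying that condition. The method is a spacetime analogue of corner smoothing \cite{Miao}. It allows either side to be vacuum.

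In Gaussian coordinates, write the metrics as $g_\pm=\dd z^2+\bar h_\pm(z)$ and extend each smoothly across $z=0$. Then $g_+-g_-=z\,\mathcal C$ for a smooth tangential tensor $\mathcal C$, with $\mathcal C|_{z=0}=2[\bar K]$.

Let $\chi''$ be an even smooth bump of unit integral, supported in $[-\delta,\delta]$ and nondecreasing on $[-\delta,0]$. Let $\chi=0$ for $z\le-\delta$. Then $\chi(z)-z=\chi(-z)$. The metric
\begin{equation}
 g_\delta=g_-+\chi(z)\,\mathcal C=g_++\chi(-z)\,\mathcal C
\end{equation}
is smooth and has the form \eqref{eq:general}. It equals $g_\mp$ for $\mp z\ge\delta$.

For $-\delta\le z\le0$, monotonicity gives $\chi'\le\delta\chi''$ and $\chi\le\delta^2\chi''$. The Einstein tensor is affine in $\partial_z^2\bar h$, and this is the term that produces the Israel tensor $S$. In orthonormal frames that depend smoothly on the metric, we therefore have
\begin{equation}
 T[g_\delta]=T[g_-]+\chi''\bigl(S+O(\delta)\bigr).
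\end{equation}
The second expression for $g_\delta$ gives the same formula with $g_+$ for $0\le z\le\delta$.

Each energy condition says that a compact family of linear combinations of frame components is nonnegative. These combinations are nonnegative on $T[g_\pm]$ and have a positive minimum on $S$. They are thus nonnegative on $T[g_\delta]$ for small $\delta$.

\section{Sources obeying the dominant energy condition}
\label{app:dec}

\subsection{The inner shell}

The static vacuum equations are $N\,\mathrm{Ric}_\gamma=DDN$ and $D^2N=0$. Near the horizon they give
\begin{equation}
 N=\kappa\left(\ell-\tfrac16\cK\ell^3+\dots\right),\quad
 A_{AB}=\tfrac12\cK\ell\,\delta_{AB}+O(\ell^3).
\end{equation}
Cut at the level set $N=\kappa\varepsilon$, on which $\ell=\varepsilon+\cK\varepsilon^3/6+\dots$. Up to $O(\varepsilon^3)$, this surface has
\begin{equation}
 \theta=\varepsilon\cK,\quad A_{AB}=\tfrac12\varepsilon\cK\delta_{AB},\quad
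 \partial_n\ln N=\frac1\varepsilon-\frac{\varepsilon\cK}{2}.
\end{equation}
Use units in which $R_\varepsilon=1$. Since $\cK$ is linear in $G$, the path \eqref{eq:path} has $\cK_\tau>0$. For $\ell\ge\varepsilon$, attach
\begin{align}
 \dd s^2&=-\kappa^2\ell^2\dd t^2+\dd\ell^2+r^2h_\tau,\nonumber\\
 r&=1+\frac{\ell-\varepsilon}{\Lambda},\qquad \tau=1-\vartheta(b\ln r).
\label{eq:neck}
\end{align}
The cutoff $\vartheta$ is extended by zero, $b$ is now a small constant, and $\Lambda\ge\varepsilon$. Equation~\eqref{eq:israel} gives
\begin{equation}
 8\pi\sigma=\varepsilon\cK+O(\varepsilon^3+\Lambda^{-1}),\quad
 S_{AB}=O(\varepsilon^3+\Lambda^{-1}).
\end{equation}
For small $\varepsilon$ and then large $\Lambda$, this shell obeys the DEC and SEC strictly.

\subsection{The neck}

Put $q=1/\Lambda r$. Then $q\le1/\ell$ and $q/\ell\le1/(\Lambda\varepsilon r^2)$. The leaves of Eq.~\eqref{eq:neck} have $\theta=2q$, and the trace-free part of $A$ is $O(bq)$. The Gauss, Raychaudhuri and Codazzi equations give
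\begin{align}
 8\pi\rho&=\cK_\tau/r^2+O(q^2),\nonumber\\
 8\pi(\rho+p_{nn})&=\frac\theta\ell-\partial_\ell\theta-|A|^2=\frac{2q}{\ell}+O(b^2q^2),\nonumber\\
 p_{nA}&=O(bq/r),\qquad p_{AB}=O(q/\ell).
\end{align}
For large $\Lambda$, $p_{nn}$ is close to $-\rho$ and all other components of $p$ are small compared with $\rho$. Thus $\rho\gamma-p$ is positive definite.

The normal entry of $\rho\gamma+p$ is at least of order $q/\ell$, and its tangential block is of order $r^{-2}$. The squares of the mixed entries are $O(b^2q^2/r^2)$. Since $q\le1/\ell$, this matrix is also positive definite for small $b$. The DEC therefore holds strictly. Since $\mathrm{Ric}(\hat t,\hat t)=\theta/\ell>0$ and the metric is static, the NEC then implies the SEC.

\subsection{The exterior}

Stop at a value $\ell_1$ beyond which $\tau=1$, with areal radius $r_1$. Attach a Reissner--Nordstr\"om metric with $F=1-2M_1/r+\mathcal Q^2/r^2$, rescaling time to make the lapse continuous. Choose
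\begin{equation}
 \sqrt F=\frac1{2\Lambda},\qquad
 \frac{F'}{2\sqrt F}=\frac1{\ell_1}+\frac1{2\Lambda r_1}
 \qquad\text{at }r_1 .
\end{equation}
By Eq.~\eqref{eq:israel}, the shell is dust with $8\pi\sigma=1/\Lambda r_1$. Both $F$ and $r_1F'$ are positive and $O(\Lambda^{-1})$ there, so $\mathcal Q^2=r_1^2(1-F-r_1F')>0$. The condition $F'(r_1)>0$ means $M_1r_1>\mathcal Q^2$. Hence $F$ is positive and increasing for all $r>r_1$. The Maxwell stress in this region obeys the DEC and SEC.

At a large radius $r_2$, attach Schwarzschild of mass $2M_1$. This shell has $8\pi\sigma=2M_1/r_2^2+O(r_2^{-3})$ and pressures $O(r_2^{-3})$, so it obeys both conditions strictly. Appendix~\ref{app:smooth} smooths all three shells.

Finally, suppose the inner vacuum is changed by a small stationary axisymmetric perturbation. The induced metric on the first shell changes slightly. Add this change, multiplied by a fixed cutoff in $\ell$, to the neck metric before smoothing. The first shell and the neck obey the inequalities strictly, so they continue to obey them. This proves the statement for nearby rotating holes.

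\end{document}
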